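\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\title{The domain wall partition function for the Izergin--Korepin 19-vertex model: when is it a determinant?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Z_N$ be the inhomogeneous domain wall partition function of the Izergin--Korepin model with parameter $q\neq0$. Garbali wrote $Z_N$ as a determinant at $q=e^{i\pi/3}$ and asked whether this can be done for generic $q$. We treat all values of $q$. If $q^4=1$ or $q^6=1$, then $Z_N$ is an explicit determinant or Pfaffian of size at most $2N$; the new cases are $q=\pm i$ and $q=e^{\pm2\pi i/3}$. For every other $q$, including all other roots of unity, $Z_N$ is a determinant of polynomial size if and only if the permanent is. For these $q$ we also prove, with no complexity assumption, that $Z_N$ has no formula of Izergin type when $N$ is large.
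\end{abstract}

\section{Introduction}

This paper concerns the partition function $Z_N$ of the $U_q(A_2^{(2)})$ vertex model of Izergin and Korepin \cite{IK} on an $N\times N$ square with domain wall boundary. It is a polynomial in $2N$ rapidities, and we ask for which values of $q$ it can be written as a determinant.

The question comes from the six-vertex model. There Korepin's recurrence \cite{Korepin} is solved, for all values of the anisotropy, by Izergin's determinant \cite{Izergin}. Determinants and Pfaffians of the same shape exist for other boundaries \cite{Kuperberg} and for higher spin \cite{CFK}, which includes the Zamolodchikov--Fateev nineteen-vertex model.

For the Izergin--Korepin model, Garbali \cite{G} derived the recurrence for generic $q$ and solved it by a determinant at $q=e^{i\pi/3}$. He left open the existence of a single determinant for generic $q$. Bossart and Galleas \cite{BG} later obtained functional equations for $Z_N$. Garbali, Guo and Wheeler \cite{GGW} found a symmetrization formula which expresses it as a sum of superexponentially many terms. We know of no determinant formula at any other nontrivial value of $q$.

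We show that the dividing line is the condition
\begin{equation}\label{list}
q^4=1\quad\text{or}\quad q^6=1 .
\end{equation}
When it holds we give explicit formulas (Theorem \ref{T1}). When it fails, $Z_N$ is exactly as hard as the permanent (Theorem \ref{T2}). Thus a determinant of polynomial size at even one further value of $q$ would refute Valiant's conjecture \cite{Valiant} that the permanent is not such a determinant. Since Theorem \ref{T2} is an equivalence, arbitrary determinants cannot be excluded without proving that conjecture. Formulas of the shape familiar from the six-vertex model can be excluded outright (Theorem \ref{T3}).

Section \ref{s2} recalls Izergin's determinant and Section \ref{s3} defines $Z_N$. In Section \ref{s4} we turn Garbali's recurrence into a sum which serves as our tool. The results are stated in Section \ref{s5} and proved in Section \ref{s6}. Section \ref{s7} contains some remarks.

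\section{Six-vertex model with domain wall boundary}\label{s2}

Let $\zeta=(\zeta_1,\dots,\zeta_N)$ and $z=(z_1,\dots,z_N)$ be the horizontal and vertical rapidities. In polynomial normalization the six-vertex partition function is \cite{Izergin}
\begin{equation}\label{izergin}
Z^{6v}_N(\zeta;z|\tau)=\frac{\prod_{i,j}(z_j-\zeta_i)(z_j-\tau\zeta_i)}{\prod_{i<j}(\zeta_i-\zeta_j)(z_j-z_i)}
\det_{1\le i,j\le N}\frac1{(z_j-\zeta_i)(z_j-\tau\zeta_i)} .
\end{equation}
It is symmetric in each set of rapidities, has degree at most $N-1$ in each variable, and satisfies
\begin{equation}\label{rec6}
Z^{6v}_N=Z^{6v}_{N-1}\times
\begin{cases}
\prod_{k<N}(z_k-\tau\zeta_N)(z_N-\tau\zeta_k)&\text{at }z_N=\zeta_N,\\[2pt]
\prod_{k<N}\tau(z_k-\zeta_N)(z_N-\zeta_k)&\text{at }z_N=\tau\zeta_N .
\end{cases}
\end{equation}

In (\ref{izergin}) each $\zeta_i$ occupies a single row. More generally, a \emph{formula of Izergin type of width $k$} is a sum of at most $k$ expressions $\prod_{i\le j}\psi_{ij}\cdot\Pf M$ of the following kind.
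\begin{itemize}
\item The $\psi_{ij}$ and the entries of the skew-symmetric matrix $M$ are rational functions. Their dependence on $z$ is unrestricted, and so is the size of $M$.
\item The factor $\psi_{ij}$ contains no horizontal rapidities other than $\zeta_i,\zeta_j$.
\item Each index of $M$ is attached to at most one $\zeta_i$, and each $\zeta_i$ to at most $k$ indices. The entry $M_{ab}$ contains only the horizontal rapidities attached to $a$ or $b$.
\end{itemize}
Determinants are included, because $\det A=\pm\Pf\left(\begin{smallmatrix}0&A\\-A^T&0\end{smallmatrix}\right)$.

\section{Nineteen-vertex model with domain wall boundary}\label{s3}

Label the edges by $0,1,2$, with $1$ for an empty edge, and orient parallel lines in the same direction. Write $ab\to cd$ for a vertex at which the horizontal label changes from $a$ to $c$ and the vertical label from $b$ to $d$. We use the weights of \cite{G} in homogeneous form:
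\[
\begin{array}{ll}
00\to00,\ 22\to22:&x_1=(q^2\zeta-z)(q^3\zeta+z),\\
ab\to ab,\ |a-b|=1:&x_2=q(\zeta-z)(q^3\zeta+z),\\
02\to02,\ 20\to20:&x_3=q^2(\zeta-z)(q\zeta+z),\\
11\to11:&x_4=x_2+(q^2-1)(q^3+1)\zeta z,\\
01\to10,\ 12\to21:&x_5=(q^2-1)\sqrt{\zeta z}\,(q^3\zeta+z),\\
02\to11,\ 11\to20:&x_6=-(q^2-1)\sqrt{q\zeta z}\,(\zeta-z),\\
02\to20:&x_7=(q^2-1)\zeta\,\big(q^3\zeta+z+q(\zeta-z)\big).
\end{array}
\]
The reverses of the last three kinds of vertex have weights $y_5=x_5$, $y_6=-q^2x_6$ and $y_7=(q^2-1)z(q^3\zeta+z-q^2(\zeta-z))$. Horizontal lines enter the square with label $0$ and leave with label $2$, and vertical lines do the opposite. The sum over configurations of the product of the weights is $Z_N(\zeta;z)$, and $Z_0=1$. By the Yang--Baxter equation it is symmetric in $\zeta$ and in $z$ \cite[Section 3]{G}.

Multiplying the weight of $ab\to cd$ by $(z/\zeta)^{(c-a)/2}$ makes all weights polynomial and replaces $Z_N$ by
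\[
Z_N'=Z_N\prod_i(z_i/\zeta_i).
\]
Every line contains one of $x_5,x_6,x_7$, and these become multiples of $z$ of degree at most one in $\zeta$. Hence $Z_N$ is a polynomial of degree at most $2N$ in $\zeta_i$ which vanishes at $\zeta_i=0$. The same observation gives $Z_N=0$ for $q=\pm1$ and $N\ge1$.

\section{Recurrence relation}\label{s4}

Throughout we put
\[
p=-q,\qquad t=q^2 .
\]
The recurrences of \cite[Section 4]{G} read, in our normalization,
\begin{equation}\label{rec}
Z_N=x_7(\zeta_N,z_N)\,Z_{N-1}\times
\begin{cases}
\prod_{k<N}x_1(\zeta_N,z_k)\,x_1(\zeta_k,z_N)&\text{at }z_N=\zeta_N,\\[2pt]
\prod_{k<N}x_3(\zeta_N,z_k)\,x_3(\zeta_k,z_N)&\text{at }z_N=p^3\zeta_N .
\end{cases}
\end{equation}
Indeed, one corner of the square admits only $x_3,x_6,x_7$, and an adjacent corner only $x_1,x_5,x_7$. Each specialization leaves only $x_7$ at the corresponding corner, and this freezes a row and a column. If $p^3\ne1$, then (\ref{rec}), the symmetry and the zero at $\zeta_N=0$ prescribe $Z_N$ at $2N+1$ values of $\zeta_N$, and so determine it.

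Izergin's determinant arises when a Macdonald operator acts on the Cauchy kernel \cite{KN,Warnaar}. We adapt this idea by using two such operators. Let
\[
f(x,y)=\frac{x-ty}{x-y},\qquad g(x,y)=f(x,y)f(x/p,y)=\frac{(x-p^2y)(x-p^3y)}{(x-y)(x-py)},
\]
\begin{equation}\label{Gamma}
\Gamma(x)=\frac{t^2}{g(x,1)g(1,x)}=\frac{(x-1)^2(x-p)(x-p^{-1})}{(x-p^2)(x-p^{-2})(x-p^3)(x-p^{-3})}=\Gamma(1/x).
\end{equation}
For $A\subseteq[N]=\{1,\dots,N\}$ let $z^A$ be obtained from $z$ by dividing the $z_j$ with $j\in A$ by $p$. For a rational function $\lambda$ of one variable define
\[
(\mathcal D_uF)(z)=\sum_{A\subseteq[N]}u^{|A|}t^{\binom{|A|}2}\prod_{j\in A,\,k\notin A}f(z_j,z_k)\prod_{j\in A}\lambda(z_j)\;F(z^A),
\qquad E^{u,v}[\lambda](z)=\mathcal D_u\mathcal D_v1 .
\]
For constant $\lambda$, the operator $\mathcal D_u$ is Macdonald's operator in the variables $1/z_j$. Its eigenvalue on constants \cite[VI.4]{Mac} gives
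\begin{equation}\label{const}
E^{u,v}[\lambda]=\prod_{k=0}^{N-1}(1+u\lambda t^k)(1+v\lambda t^k)\qquad(\lambda\text{ constant}).
\end{equation}

In general $E^{u,v}[\lambda]$ is a sum over pairs of subsets, $A$ coming from $\mathcal D_u$ and $B$ from $\mathcal D_v$. The \emph{level} of an index $j$ is the number of these two sets that contain it. The factor in $\lambda$ contributed by $j$ is $1$, $\lambda(z_j)$ or $\lambda(z_j)\lambda(z_j/p)$ at level $0$, $1$ or $2$. Put
\begin{equation}\label{ab}
\lambda_\zeta(x)=\prod_i\frac1{f(x,\zeta_i)},\qquad
a_j=\frac{\prod_{k\ne j}f(z_j,z_k)}{\prod_if(z_j,\zeta_i)},\qquad
b_j=\frac{\prod_{k\ne j}g(z_j,z_k)}{\prod_ig(z_j,\zeta_i)} .
\end{equation}

\begin{lemma}\label{levels}
Let $[N]=I_0\sqcup I_2\sqcup J$. The terms of $E^{u,v}[\lambda_\zeta](z)$ in which the indices in $I_0$ have level $0$ and those in $I_2$ have level $2$ add up to
\[
\prod_{j\in I_2}(uv\,b_j)\prod_{j<k\in I_2}\Gamma(z_j/z_k)\cdot E^{u,v}[\lambda'](z_J),
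\]
where $z_J=(z_j)_{j\in J}$ and $\lambda'(x)=\lambda_\zeta(x)\prod_{j\in I_0}f(x,z_j)\prod_{j\in I_2}f(x,z_j/p^3)$.
\end{lemma}

\begin{proof}
Each term is a product of factors attached to single indices and to pairs of indices. As the level of $k$ runs through $0,1,2$, the factor of the pair $\{j,k\}$ is
\[
\begin{array}{llll}
1,&f(z_k,z_j),&g(z_k,z_j)&\text{if $j$ has level }0,\\
g(z_j,z_k),&tf(z_j,z_k),&t^2&\text{if $j$ has level }2 .
\end{array}
\]
Since $f(x,y)f(y,x/t)=t$, the second row is $g(z_j,z_k)$ times the first row with $z_j$ replaced by $z_j/p^3$. For $k\in J$ these factors change $\lambda_\zeta$ into $\lambda'$. The remaining factors give the $b_j$ and the $\Gamma$'s.
\end{proof}

\begin{lemma}\label{sum}
Let $Y_N=Y(\zeta;z)=Z_N/\prod_{i,j}x_1(\zeta_i,z_j)$. Then
\[
Y_N=E^{1,-1}[\lambda_\zeta](z)=E^{p,-t}[\lambda_\zeta](z)\prod_i(\zeta_i/z_i).
\]
\end{lemma}

\begin{proof}
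By continuity we may take $p$ generic. The function $P_N^{u,v}=E^{u,v}[\lambda_\zeta]\prod_{i,j}x_1(\zeta_i,z_j)$ is symmetric in $\zeta$ and in $z$, and is a polynomial of degree at most $2N$ in each $\zeta_i$.

At $z_N=\zeta_N$ only the terms where $N$ has level $0$ survive. Lemma \ref{levels} and $x_1(z,z)=x_7(z,z)$ give the first recurrence (\ref{rec}). At $z_N=p^3\zeta_N$ only level $2$ survives. We have
\[
\frac{x_1(\zeta,z)}{g(z,\zeta)}=\frac{x_3(\zeta,z)}t,\qquad x_1(\zeta,z)g(p^3\zeta,z)=t\,x_3(\zeta,z),\qquad x_3(\zeta,p^3\zeta)=-t\,x_7(\zeta,p^3\zeta),
\]
so Lemma \ref{levels} gives the second recurrence with an extra factor $-uv$. This factor is $1$ for $(u,v)=(1,-1)$, and $p^3=z_N/\zeta_N$ for $(u,v)=(p,-t)$.

By induction on $N$, each of $P_N^{1,-1}-Z_N$ and $P_N^{p,-t}-Z'_N$ therefore equals $\prod_{i,j}(z_j-\zeta_i)(z_j-p^3\zeta_i)$ times a function of $z$ alone. The first difference vanishes at $\zeta=0$, by (\ref{const}) with $\lambda=1$. In the second the coefficient of $\prod_i\zeta_i^{2N}$ vanishes, by (\ref{const}) with $\lambda=t^{-N}$. So both are zero.
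\end{proof}

\section{Solution at special roots of unity, and the other values of $q$}\label{s5}

We begin with the values (\ref{list}), leaving aside $q=\pm1$, where $Z_N$ vanishes. Part (c) below is the case solved in \cite{G}. We include a formula for it because it comes with the proof of (b).

\begin{theorem}\label{T1}
Let $a_j,b_j$ be the products (\ref{ab}).

\noindent{\rm(a)} If $q=\pm i$, then
\[
Z_N=(2q-2)^N\prod_j\zeta_jz_j\prod_{j<k}(\zeta_j+\zeta_k)(z_j+z_k)\cdot Z_N^{6v}(\zeta;z|q).
\]
{\rm(b)} If $q=e^{\pm2\pi i/3}$, then $Z_N=\prod_{i,j}x_1(\zeta_i,z_j)\cdot\Pf M$, where $M$ consists of the $2\times2$ blocks
\[
M_{jk}=\begin{pmatrix}
\sigma(z_j,z_k)&\delta_{jk}+\kappa b_k\,\sigma(z_j,z_k/p)\\
-\delta_{jk}+\kappa b_j\,\sigma(z_j/p,z_k)&\kappa^2b_jb_k\,\sigma(z_j,z_k)+a_ja_k\,\rho(z_j,z_k)
\end{pmatrix},\qquad1\le j,k\le N,
\]
with
\[
\kappa=\frac{1+p}{1-p},\qquad\sigma(x,y)=\frac{x-y}{x+y},\qquad\rho(x,y)=\frac{3xy(x^2-y^2)}{x^4+x^2y^2+y^4}.
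\]
{\rm(c)} If $q=e^{\pm i\pi/3}$, then
\[
Z_N=\prod_{i,j}x_1(\zeta_i,z_j)\cdot\det_{1\le j,k\le N}\left((1-b_j)\delta_{jk}+a_j\frac{\sqrt{-3}\,z_j(z_j-z_k)}{z_j^2+z_jz_k+z_k^2}\right).
\]
\end{theorem}

For the other values of $q$ we use Valiant's language \cite{Valiant}. Consider sequences of complex polynomials whose degree and number of variables grow polynomially. We call such a sequence \emph{easy} in either of two senses:
\begin{itemize}
\item[(D)] its members are determinants of polynomial size with affine linear entries;
\item[(C)] its members can be computed from variables and constants by polynomially many additions and multiplications.
\end{itemize}
In each sense, determinants and Pfaffians of polynomial size with easy entries are easy \cite{MP,MSV}, and divisions can be eliminated (see Section \ref{hard}). So (\ref{izergin}), Garbali's determinant and the formulas of Theorem \ref{T1} are all easy in both senses. The permanent is conjectured to be easy in neither. For (C) this is the conjecture $\mathrm{VP}\ne\mathrm{VNP}$.

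\begin{theorem}\label{T2}
Fix $q\in\mathbb C^*$ with $q^4\ne1$ and $q^6\ne1$. In each of the senses {\rm(D)} and {\rm(C)}, the sequence $(Z_N)$ is easy if and only if the permanent is easy.
\end{theorem}

Under Valiant's conjecture, then, $Z_N$ is a determinant of polynomial size exactly for the values (\ref{list}). The next statement needs no conjecture.

\begin{theorem}\label{T3}
Fix $q$ as in Theorem \ref{T2}, and $k\ge1$. For all sufficiently large $N$, the function $Z_N$ has no formula of Izergin type of width $k$.
\end{theorem}

The formulas in Theorem \ref{T1}(b),(c) are not written in Izergin form, since $a_j$ and $b_j$ contain all the rapidities. It is Theorem \ref{T2} that covers formulas of this more general kind.

\section{Proof}\label{s6}

\subsection{Proof of Theorem \ref{T1}}

For $q=\pm i$ we have
\[
x_1=-(z+\zeta)(z-q\zeta),\qquad x_3=(z-\zeta)(z+q\zeta),\qquad x_7=(2q-2)\zeta z,\qquad p^3=q .
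\]
By (\ref{rec6}), the right side of (a) satisfies both recurrences (\ref{rec}). It is symmetric, vanishes at $\zeta_N=0$ and has degree less than $2N$ in $\zeta_N$. This proves (a).

In (b) and (c) the order of $p$ is $6$ and $3$, respectively. The terms of $E^{1,-1}[\lambda](z_1,\dots,z_n)$ in which all indices have level $1$ add up to $t^{\binom n2}\prod_j\lambda(z_j)\cdot H(z_1,\dots,z_n)$, where
\[
H=\sum_{A\sqcup B=[n]}(-1)^{|B|}\prod_{j\in A,\,k\in B}h(z_j/z_k),\qquad
h(x)=\frac{f(x,1)f(1,x/p)}t=\frac{(x-t)(x-p^{-1})}{(x-1)(x-p)} .
\]
Since $t^3=1$, we have $f(x,y)f(y,x)/t=(x^2+xy+y^2)/(x-y)^2$. Lemmas \ref{levels} and \ref{sum} now give
\begin{equation}\label{three}
\begin{split}
Y_N=\sum_{I_0\sqcup I_1\sqcup I_2=[N]}\ &\prod_{k\in I_1}a_k\prod_{j\in I_2}(-b_j)\prod_{j<k\in I_2}\Gamma(z_j/z_k)\prod_{j\in I_2,\,k\in I_1}\frac{f(z_k,z_j/p^3)}{f(z_k,z_j)}\\
&\times H(z_{I_1})\prod_{j<k\in I_1}\frac{(z_j-z_k)^2}{z_j^2+z_jz_k+z_k^2}.
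\end{split}
\end{equation}

We evaluate $H$ by its poles. It is symmetric, so the apparent simple poles at $z_j=z_k$ cancel. It vanishes as $z_1\to\infty$, since $h(0)=h(\infty)=1$. Its only poles in $z_1$ are simple ones at $p^{\pm1}z_k$. For $n=0,1,2$ it equals
\[
1,\qquad0,\qquad2-h(z_1/z_2)-h(z_2/z_1)=\frac{-3z_1z_2}{(z_1-pz_2)(z_1-z_2/p)} .
\]
The pole at $z_1=pz_2$ comes from the terms with $1\in A$ and $2\in B$. As $h(p/x)=h(x)$,
\begin{equation}\label{res}
\operatorname*{Res}_{z_1=pz_2}H(z_1,\dots,z_n)=\operatorname*{Res}_{z_1=pz_2}H(z_1,z_2)\cdot\prod_{l\ge3}h(z_l/z_2)\cdot H(z_3,\dots,z_n).
\end{equation}
These properties determine $H$ by induction. Thus $H=0$ for odd $n$. For even $n$ we claim that $H=\prod_{j<k}\theta(z_j,z_k)\cdot Q$, where
\begin{align*}
\theta(x,y)&=\frac{x^2+xy+y^2}{x^2-y^2},&Q&=\Pf\big(-\rho(z_j,z_k)\big)&&\text{in case (b)},\\
\theta(x,y)&=\frac{x^2+xy+y^2}{(x-y)^2},&Q&=\prod_j(\sqrt{-3}\,z_j)\cdot\Pf\Big(\frac{z_j-z_k}{z_j^2+z_jz_k+z_k^2}\Big)^2&&\text{in case (c)}.
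\end{align*}
Both expressions are symmetric, vanish as $z_1\to\infty$ and are correct for $n=2$. The denominators of $\theta$ cancel, because where they vanish two rows of the Pfaffian agree up to sign. The numerators of $\theta$ cancel all poles of $Q$ except for simple ones at $z_j=p^{\pm1}z_k$. Finally $\theta(p,x)\theta(1,x)=h(x)$ in both cases, which gives (\ref{res}). The claim follows.

In case (c) we have $\Gamma=1$ and $p^3=1$, and the second line of (\ref{three}) is $Q(z_{I_1})$. So (\ref{three}) is the expansion of the stated determinant in principal minors.

In case (b), using $p^3=-1$, we find
\[
\frac{f(y,x/p^3)}{f(y,x)}=\sigma(x,y)\sigma(x/p,y),\qquad\Gamma(x/y)=\sigma(x,y)^2\sigma(x/p,y)\sigma(x,y/p),
\]
and $\kappa\,\sigma(x,x/p)=-1$. The second line of (\ref{three}) is $Q(z_{I_1})\prod_{j<k\in I_1}\sigma(z_j,z_k)$. Recall Schur's identity $\Pf\sigma(w_a,w_b)=\prod_{a<b}\sigma(w_a,w_b)$ for an even number of variables \cite[III.8]{Mac}. It shows that the coefficient of $\prod_{I_1}a_k\prod_{I_2}b_j$ in (\ref{three}) is
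\begin{equation}\label{coef}
\kappa^{|I_2|}\,\Pf\big(\sigma(w_a,w_b)\big)\,\Pf\big(-\rho(z_j,z_k)\big)_{j,k\in I_1},
\end{equation}
where $w$ lists the pairs $z_j,z_j/p$ for $j\in I_2$ and then the $z_k$ for $k\in I_1$.

Now number the rows of $M$ by $1,1',2,2',\dots$, treat $a_j,b_j$ as indeterminates, and take the same coefficient in $\Pf M$. For $j\in I_0$ the index $j'$ must be matched with $j$, with weight $1$. The indices $k'$ with $k\in I_1$ must be matched among themselves, with weights $\rho$. The other indices give $\kappa^{|I_2|}\Pf\sigma(w_a,w_b)$. Moving the $k'$ to the end costs the sign $(-1)^{|I_1|/2}$. We obtain (\ref{coef}), which proves (b).\qed

\subsection{A non-vanishing lemma}

From now on the multiplicative order $m$ of $p$, possibly infinite, is not $1,2,3,4$ or $6$. We shall degenerate $Y_N$ to the partition function of a Coulomb gas in which each term is multiplied by a smaller copy of $Y$. At roots of unity that copy could vanish, so we first show how to avoid this.

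Call a finite multiset $\xi\subset\mathbb C^*$ \emph{null} if $Y(\xi;z)=0$ identically in $z$.

\begin{lemma}\label{nonnull}
Let $\xi$ be a multiset of powers of $p$. If $m$ is odd, assume $p^3\notin\xi$. If $m$ is even, assume $p^3,p^6\notin\xi$. If $m=\infty$, assume nothing. Then $\xi$ is not null.
\end{lemma}

\begin{proof}
\emph{Step 1: a multiset whose size $N$ is less than the order of $t$ is not null.} Scale $z$ to $0$ in the first formula of Lemma \ref{sum}, and to $\infty$ in the second. By (\ref{const}) the two functions $E$ tend to
\[
\prod_{k=1}^N(1-t^{-k})(1+p^{-2k})\qquad\text{and}\qquad\prod_{k=1}^N(1-t^k)(1+p^{2k-1}).
\]
If both vanished, $-1$ would be both an even and an odd power of $p$. Then $p$ would have odd order, and $-1$ would not be a power of $p$ at all. This proves the step and settles the case $m=\infty$.

\emph{Step 2: a multiset containing a null one is null.} If $(\zeta_1,\dots,\zeta_{N-1})$ is null, then $Z_N$ has $2N+1$ zeros in $\zeta_N$, namely $0$ and those given by (\ref{rec}).

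\emph{Step 3: removing elements.} Describe $\xi$ by the multiplicities $\mu_k$ of $p^k$, $k\in\mathbb Z/m$. Let $C\subset\mathbb Z/m$ be a set whose cyclically consecutive elements differ by $2$ or $3$, with at least one difference equal to $3$. We claim: \emph{if $\mu$ is null and has support exactly $C\cup(C-1)$, then $\mu-1_C$ is null.}

In $E^{1,-1}[\lambda_\xi]$ give $|C|$ of the variables the values $z_c=xp^c$, $c\in C$, and keep the others generic. No two of these values have ratio $1$ or $p$, so the pair factors are finite, also at $x=1$. Let $\ell_c$ be the level of $c$. In a nonzero term,
\begin{equation}\label{rules}
\ell_{c+2}\le\ell_c,\qquad\ell_{c+3}=2\ \Longrightarrow\ \ell_c\ge1,
\end{equation}
whenever the indices lie in $C$. This follows from the table in the proof of Lemma \ref{levels}, since $f(p^2,1)=g(p^2,1)=g(p^3,1)=0$.

The order of $\lambda_\xi(xp^k)$ at $x=1$ is $\mu_k-\mu_{k-2}$. Cut $C$ into maximal runs $a,a+2,a+4,\dots$. For each run, $\mu_{a-2}=0$, and $a-3$ is the last element of the cyclically preceding run. By (\ref{rules}), the elements of level at least $1$ form an initial segment of the run. If this segment is nonempty and ends at $c$, its factors $\lambda_\xi(z_j)$ have total order $\mu_c>0$. The elements of level $2$ also form an initial segment. If it is nonempty and ends at $c'$, its factors $\lambda_\xi(z_j/p)$ have total order $\mu_{c'-1}-\mu_{a-3}$. In that case $\ell_{a-3}\ge1$ by (\ref{rules}). So the first contribution of the preceding run is $\mu_{a-3}$, and it cancels the negative term, leaving $\mu_{c'-1}>0$.

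Hence every term vanishes at $x=1$ unless all $\ell_c$ are $0$. By Lemmas \ref{levels} and \ref{sum}, the surviving terms add up to the function $Y$ of the multiset $\mu-1_C$. This proves the claim.

\emph{Step 4.} Take $C=\{5,7,\dots,m+2\}$ for odd $m$, and $C=\{5\}\cup\{8,10,\dots,m+2\}$ for even $m$. The hypothesis says that $\mu$ is supported in $C\cup(C-1)$. Suppose $\mu$ is null. By Step 2, so is $n(1_C+1_{C-1})$ for large $n$. By Step 3, applied $n$ times, so is $n1_{C-1}$. Then $n1_{C-1}+1_{C-2}$ is null, and Step 3 for the set $C-1$ shows that $1_{C-2}$ is null. But $|C|<m/2$, which contradicts Step 1.
\end{proof}

\subsection{Degeneration to a Coulomb gas}

Let $\gamma_d$ be the order of $\Gamma(x)$ at $x=p^d$. Then $\gamma_0=2$ and $\gamma_{-d}=\gamma_d$. On the lattice $\mathbb Z^S$ with basis $e_k$, $k\in S$, define the symmetric form $\langle e_k,e_l\rangle=\gamma_{k-l}$. We choose the set $S$ and two vectors $\delta,e$ as follows:
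\[
\begin{array}{c|c|c|c|c}
m&\gamma_1,\dots,\gamma_5&S&\delta&e\\\hline
5&1,-2,-2,1,2&\{0,2,4\}&e_0+e_2&e_4\\
7&1,-1,-1,-1,-1&\{0,1,2,5\}&e_0-e_1+e_2&e_5\\
8&1,-1,-1,0,-1&\{0,2,5,7\}&e_0+e_2+e_5&e_7\\
9\le m\le\infty&1,-1,-1,0,0&\{0,1,2,5\}&e_0-e_1+e_2&e_5
\end{array}
\]
In every row $\langle\delta,\delta\rangle=0$ and $\langle\delta,e\rangle=-1$. Therefore
\[
\alpha=e+2\delta\qquad\text{satisfies}\qquad\langle\alpha,\alpha\rangle=-2 .
\]
Let $U=\{p^k,p^{k-3}:k\in S\}$. In every row, Lemma \ref{nonnull} shows that no multiset of elements of $U$ is null.

For $\beta,\beta'\in\mathbb Z^S$ put
\[
\Gamma_{\beta,\beta'}(x)=\prod_{k,l}\Gamma(p^{k-l}x)^{\beta_k\beta'_l},\qquad\chi_\beta(s,\eta)=\prod_kg(p^ks,\eta)^{-\beta_k}.
\]
The order of $\Gamma_{\beta,\beta'}$ at $1$ is $\langle\beta,\beta'\rangle$. A \emph{species} is a triple $(\beta,\xi^0,\xi^1)$ consisting of a \emph{charge} $\beta\in\mathbb Z^S$ and two multisets in $U$ of equal size. Take $n$ particles with species $(\beta^j,\xi_j^0,\xi_j^1)$, positions $s_j$ and fugacities $c_j$, and take $r\ge0$ further variables $\eta=(\eta_1,\dots,\eta_r)$. Define
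\begin{equation}\label{gas}
\Phi=\sum_{I\subseteq[n]}\ \prod_{j\in I}\Big(c_j\prod_{i=1}^r\chi_{\beta^j}(s_j,\eta_i)\Big)\prod_{j<l\in I}\Gamma_{\beta^j,\beta^l}(s_j/s_l)\cdot Y(\xi^I\cup\eta;z'),
\end{equation}
where $\xi^I=\bigcup_{j\notin I}s_j\xi_j^0\cup\bigcup_{j\in I}s_j\xi_j^1$ and $z'$ is a set of variables of the right size.

By an \emph{operation} we mean one of the following:
\begin{itemize}
\item substituting, for the variables other than $\eta$, expressions which do not contain $\eta$;
\item multiplying by a product of factors, each containing at most one $\eta_i$;
\item taking a limit $\epsilon\to0$.
\end{itemize}
All substituted expressions and multipliers will be products of polynomially many polynomials of bounded degree and their inverses.

\begin{lemma}\label{degen}
There are species with charges $\alpha,2\alpha,3\alpha,\dots$ with the following property. Fix $K$. Every sum (\ref{gas}) built from the first $K$ of these species is obtained from $Y_N$, with $N=O(n)+r$ and with $\eta$ among the horizontal rapidities, by a number of operations bounded in terms of $K$.
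\end{lemma}

\begin{proof}
We first obtain all sums built from the species $(e_k,\{p^{k-3}\},\{p^k\})$, $k\in S$. Let particle $j$ have charge $e_{k_j}$, and let $N=2n+r$. As vertical rapidities take $z_j=p^{k_j}s_j$ for $j\le n$, together with $z'$. As horizontal rapidities take $\eta$ and
\[
z_j(1+\epsilon c_j),\qquad p^{-3}z_j(1+\epsilon),\qquad j\le n .
\]
For $j\le n$ we have $\lambda_\zeta(z_j)=O(\epsilon)$, so the terms of $E^{1,-1}[\lambda_\zeta]$ in which $j$ has level $1$ tend to zero. The function $g(x,1)$ has a simple pole at $1$ and a simple zero at $p^3$. Hence $b_j$ tends to $c_j\prod_i\chi_{e_{k_j}}(s_j,\eta_i)$ times a nonzero product which depends only on $s$ and $z'$. Apply Lemma \ref{levels} with $I_2=I$ and $I_0=[n]\setminus I$. The function $\lambda'$ tends to $\lambda_{\xi^I\cup\eta}$. After rescaling the $c_j$, the limit of $Y_N$ is (\ref{gas}).

Two constructions produce new species. Each can be applied to any number of particles at once.

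\emph{Reversal} turns $(\beta,\xi^0,\xi^1)$ into $(-\beta,\xi^1,\xi^0)$. Write the weight in front of $Y$ in (\ref{gas}) as $\prod_j\hat c_j^{\,n_j}\prod_{j<l}\Gamma_{jl}^{n_jn_l}$, with occupation numbers $n_j\in\{0,1\}$ and with $\hat c_j$ the bracket in (\ref{gas}). Replace $n_j$ by $1-n_j$ for $j$ in a set $T$, and divide by $\prod_{j\in T}\hat c_j\prod_{j<l\in T}\Gamma_{jl}$. The result is the sum with reversed species on $T$. Its fugacities are the $c_j^{\pm1}$ times products of the $\Gamma_{jl}^{\pm1}$, and a substitution turns them into $c_j$.

\emph{Binding} applies to two species whose charges satisfy $\langle\beta,\beta'\rangle=-h<0$. Put one particle of each at the positions $s(1+\epsilon^2)$ and $s$, with fugacities $c\epsilon^h$ and $\epsilon^h$. As $\epsilon\to0$, the terms containing just one of the two vanish. In the terms containing both, the factor $\epsilon^{2h}$ is compensated by the pole of $\Gamma_{\beta,\beta'}$. After rescaling $c$ we get a single particle of charge $\beta+\beta'$, whose multisets are the unions of the original ones.

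In the table, each summand of $\delta$ after the first has negative product with the sum of the preceding ones. So we can form $\delta$, then $e+\delta$, and then $\alpha=(e+\delta)+\delta$. Since $\langle\alpha,\alpha\rangle<0$, we can then form all its positive multiples.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{hard}

Fix one of the senses (D), (C). Sums and products of polynomially many easy polynomials, with a common size bound, are easy. So is the result of substituting easy polynomials into an easy one. For (C) this is clear, and for (D) it follows from the equivalence of determinants with algebraic branching programs \cite{Valiant,MP}. By interpolation, homogeneous components in any group of variables are easy. An exact quotient $F/G$ of easy polynomials is easy \cite{Strassen}: shift and scale so that $G(0)=1$, and truncate $F\sum_{k\le\deg F}(1-G)^k$.

Call a rational function easy if it is a ratio of easy polynomials. Its leading coefficient as a variable $\epsilon$ tends to $0$ is easy, being a ratio of two coefficients. Easy functions can be substituted into an easy function whenever the result is defined. (If the chosen denominator becomes zero, displace the arguments by $\epsilon$ times generic constants and let $\epsilon\to0$.) Below, these constructions are nested only a bounded number of times.

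Suppose first that the permanent is easy. Valiant's theorem \cite{Valiant} says that if $F(x,\omega)$ has a formula of polynomial size, then its sum over all $0,1$ vectors $\omega$ is the permanent of a matrix of polynomial size whose entries are variables and constants. Encoding each edge label by two bits writes $Z_N'$ as such a sum. So $Z_N'$ and $Z_N$ are easy.

Conversely, suppose that $(Z_N)$ is easy. By Lemma \ref{degen}, so is the sum (\ref{gas}) with $r=0$ and $n$ particles of charge $\alpha$. Scaling the fugacities and interpolating isolates its part with $|I|=k$. Put $s_j=1+\epsilon u_j$. Then
\[
\Gamma_{\alpha,\alpha}(s_j/s_l)\sim\text{const}\cdot\epsilon^{-2}(u_j-u_l)^{-2}.
\]
For a generic numerical choice of $z'$, the factor $Y(\xi^I;z')$ tends to a constant which depends only on $n$ and $k$. This constant is nonzero by Lemma \ref{nonnull}. Taking the leading coefficient in $\epsilon$, we see that
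\[
\sum_{|I|=k}\ \prod_{j\in I}c_j\prod_{j<l\in I}(u_j-u_l)^{-2}
\]
is easy. Replace $c_j$ by $c_j\prod_{l\ne j}(u_j-u_l)$, multiply by $(-1)^{\binom k2}$ and sum over $k$. It follows that the polynomial
\[
L_n(u;c)=\sum_{I\subseteq[n]}\ \prod_{j\in I}c_j\prod_{j\in I,\,l\notin I}(u_j-u_l)
\]
is easy. The next lemma completes the proof.

\begin{lemma}\label{perm}
If $(L_n)$ is easy, then so is the permanent.
\end{lemma}

\begin{proof}
Let $n$ be even, and put $\nu=\binom n2$, $d=\nu^2$ and $K=2d(\nu+1)^2$. Consider
\[
G(w)=\sum_{I\subseteq[n]}(-1)^{|I|}\prod_{i\in I,\,j\notin I}w_{ij},
\]
a polynomial of degree at most $\nu$ in independent variables $w_{ij}=w_{ji}$. Steps 1--3 show that $G$ is easy.

\emph{Step 1: clusters.} Let $u_1,\dots,u_n$ be distinct numbers, to be chosen in Step 3. Evaluate $L_{nK}$ at the points $u_i+v_{ia}$, where $i\le n$ and $a\le K$. Use the fugacity $-1$ for $a=1$, and $1$ otherwise. A term which splits one of the $n$ clusters vanishes to order at least $K-1>d$ at $v=0$. The other terms add up to $G(w)$ with
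\[
w_{ij}=\prod_{a,b}(u_i-u_j+v_{ia}-v_{jb}),
\]
which is symmetric in $i,j$ because $K$ is even. Let $w^0_{ij}\neq0$ be its value at $v=0$. In terms of the power sums $P_{ik}=\sum_av_{ia}^k$ put
\[
\varphi_j(x)=-\sum_{k\ge1}\frac{P_{jk}}{k(x-u_j)^k},\qquad\pi_i(F)=\sum_{k\ge1}P_{ik}\frac{F^{(k)}(u_i)}{k!}.
\]
Taylor's formula gives
\begin{equation}\label{logw}
\log(w_{ij}/w^0_{ij})=K\varphi_j(u_i)+K\pi_i\big(\log(x-u_j)\big)+\pi_i(\varphi_j).
\end{equation}
Through (\ref{logw}), $G(w)$ is a power series in the $P_{ik}$. Give $P_{ik}$ weight $k$, and let $G_d(P)$ be the part of weight at most $d$. Then $G_d(P(v))$ is the truncation of $L_{nK}$ to degree $d$ in $v$, so it is an easy polynomial in $v$.

\emph{Step 2: freeing the power sums.} For each $k\le\nu$, Newton's identities provide a multiset $\Omega_k$ of $d$ numbers whose $l$-th power sum is $\delta_{kl}$ for $1\le l\le d$. The polynomials $(X+b)^k$, $0\le b\le k$, span the polynomials of degree at most $k$. So $X=\sum_b(\beta_{kb}(X+b))^k$ for suitable constants $\beta_{kb}$. Substitute for $(v_{ia})_a$ the union of the multisets
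\[
\beta_{kb}(X_{ik}+b)\,\Omega_k,\qquad1\le k\le\nu,\quad0\le b\le k,
\]
padded with zeros. Then $P_{ik}=X_{ik}$ for $k\le\nu$, and $P_{ik}=0$ for $\nu<k\le d$. Hence $G_d(P)$, with $P_{ik}=0$ for $k>\nu$, is easy as a polynomial in the independent vectors $P_i=(P_{i1},\dots,P_{i\nu})$.

\emph{Step 3: prescribing the couplings.} Let $y_{ij}$, $j<i$, be new variables. By induction on $i$ we choose $u_i$, and $P_i$ as a linear function of $y$ with values in a space of dimension at most $i-1$, so that (\ref{logw}) equals $y_{ij}$ for all $j<i$. Start with $u_1=0$ and $P_1=0$.

As $y$ varies, the functions $\varphi_j$ with $j<i$ span a space $V$ of rational functions vanishing at infinity. The functions $\log(x-u_j)$, $j<i$, are linearly independent modulo rational functions. Together with $V$ they span a space $W$ of dimension at most $\binom i2\le\nu$, which contains no nonzero constant. Choose $u_i$, different from the earlier points, at which the Wronskian of the derivatives of a basis of $W$ is nonzero. Then every linear functional on $W$ has the form $\pi_i$ for some vector in $\mathbb C^\nu$. Let $P^{(j)}$ be a vector whose functional vanishes on $V$ and takes the value $\delta_{jl}$ on $\log(x-u_l)$. Then
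\[
P_i=\sum_{j<i}\big(y_{ij}/K-\varphi_j(u_i)\big)P^{(j)}
\]
has the required property.

A product of at most $\nu$ variables $P_{ik}$ with $k\le\nu$ has weight at most $d$. So the easy polynomial $G_d(P(y))$ agrees with $G(w^0_{ij}e^{y_{ij}})$ up to degree $\nu$ in $y$. Substitute for $y_{ij}$ the Taylor polynomial of $\log(1+y'_{ij})$ of degree $\nu$, and truncate at degree $\nu$. The result is exactly $G(w_{ij}^0(1+y'_{ij}))$. Thus $G$ is easy.

\emph{Step 4: the permanent.} Put $w_{ij}=1+\epsilon A_{ij}$ and describe $I$ by spins $\omega_i=\pm1$. Then
\[
G=\sum_{\omega}\ \prod_i\omega_i\prod_{i<j}\Big(1+\epsilon A_{ij}\frac{1-\omega_i\omega_j}2\Big).
\]
In the coefficient of $\epsilon^{n/2}$ only perfect matchings survive the sum over $\omega$. This coefficient is therefore $(-2)^{n/2}$ times the sum over perfect matchings of the products of the $A_{ij}$. If $A$ is supported on the pairs $i\le n/2<j$, that sum is the general permanent of size $n/2$.
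\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We count parameters, in the spirit of the lower bounds for determinants in which each variable occurs boundedly often \cite{HJ}. Given a function of $\eta_1,\dots,\eta_r$ and other variables, fix the other variables and let each $\eta_i$ take two values $\eta_i^0,\eta_i^1$. We call the resulting vector in $\mathbb C^{2^r}$, indexed by $\omega\in\{0,1\}^r$, a \emph{table} of the function.

Consider a table of a formula of Izergin type of width $k$, where the $\eta_i$ are $r$ of the horizontal rapidities. In each summand the factors $\psi_{ij}$ are described by $O(r^2)$ numbers. Double every index of $M$ which is attached to some $\eta_i$. The $2^r$ Pfaffians become principal sub-Pfaffians of one numerical matrix, and each contains all the undoubled indices. After an arbitrarily small perturbation, a Schur complement eliminates all but at most one of the undoubled indices. This leaves a common scalar factor and a matrix of size at most $2kr+1$.

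So the table lies in the Zariski closure $X$ of the images of finitely many polynomial maps with $O(k^3r^2)$ parameters. The set $X$ depends only on $k$ and $r$. It is stable under multiplication by factors depending on a single $\omega_i$. Fix $r$ so large that $X\ne\mathbb C^{2^r}$.

Let $\Phi$ be the sum (\ref{gas}) with $n=2^r$ particles, the $j$-th having charge $j\alpha$. By Lemma \ref{degen} it is obtained by operations from some $Y_{N_0}$. Suppose that $Z_N$ has a formula of width $k$ for some $N\ge N_0$. Then so does $Y_N$. As $X$ is closed, all tables of $Y_N$ lie in $X$. By (\ref{rec}) we have $Y_N=Y_{N-1}$ at $z_N=\zeta_N$, so the same holds for $Y_{N_0}$. Operations preserve this property, so it holds for $\Phi$.

We reach a contradiction by showing that the tables of $\Phi$ fill an open set as $c_1,\dots,c_n$ vary. The Jacobian matrix at $c=0$ has the entries
\[
J_{\omega,j}=\Big(\prod_i\chi_\alpha(s_j,\eta_i^{\omega_i})\Big)^j\;Y\big(\xi^{\{j\}}\cup\eta^\omega;z'\big),
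\]
and it suffices to prove that $\det J$ is not identically zero. By (\ref{Gamma}),
\[
-2=\langle\alpha,\alpha\rangle=2\sum_{l\in S}\alpha_l\ord_{\eta=p^l}\chi_\alpha(1,\eta).
\]
So for some $l\in S$ this order is a nonzero integer $h$. Put $s_j=1$, $\eta_i^0=p^l(1+\epsilon)$ and $\eta_i^1=p^l(1+\epsilon\ell_i)$, where $\ell_1,\dots,\ell_r$ are distinct primes. For generic $z'$, Lemma \ref{nonnull} shows that the factor $Y$ tends to a nonzero constant independent of $\omega$. The leading term of column $j$ as $\epsilon\to0$ is thus a nonzero multiple of $(\vartheta_\omega^j)_\omega$, where $\vartheta_\omega=\prod_i\ell_i^{h\omega_i}$. The $\vartheta_\omega$ are distinct and nonzero, so $\det J\ne0$ by Vandermonde's formula.\qed

\section{Conclusion}\label{s7}

The proof suggests a reason for the list (\ref{list}). The form $\langle e_k,e_l\rangle=\gamma_{k-l}$ has the Fourier symbol
\[
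2+2\cos\theta-2\cos2\theta-2\cos3\theta=4\sin^2\theta\,(1+2\cos\theta).
\]
This is nonnegative at all multiples of $2\pi/m$ exactly when $m=1,2,3,4,6$. For every other order there is a charge of negative norm, and it is this charge that produces the permanent. So being a root of unity does not by itself make the model computable.

The reduction in Section \ref{hard} nests sums, products and substitutions only a bounded number of times, so it also applies to circuits of polynomial size and bounded depth. Over $\mathbb C$ such circuits cannot compute iterated matrix products \cite{LST}, and hence cannot compute the permanent. It follows, unconditionally, that they cannot compute $Z_N$ for $q$ as in Theorem \ref{T2}.

Our negative results use the freedom of the rapidities and say nothing about the homogeneous limit, where a determinant for generic $q$ remains possible. It would be interesting to evaluate the homogeneous limit of the Pfaffian in Theorem \ref{T1}(b). One may also ask whether the same list of values governs the reflecting boundaries proposed in \cite{G}.

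\end{document}
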